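\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\aff}{\mathrm{Trans}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Compact nilspaces as suspensions over nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antol\'in Camarena and Szegedy proved that a compact nilspace whose structure groups are finite dimensional tori is a nilmanifold. We extend their theorem to arbitrary structure groups. Every compact $k$-step nilspace is a suspension $(G\times Y)/\Gamma$, where $G/\Gamma$ is an inverse limit of toral nilmanifolds and $Y$ is a profinite nilspace on which $\Gamma$ acts by translations. In finite dimension $G$ is a Lie group. In finite rank $Y$ is finite, and its size is bounded in terms of the structure groups alone. It follows that every finite rank nilspace is finitely covered by the direct product of a toral nilmanifold and a finite nilspace, which settles a problem left open by Candela, Gonz\'alez-S\'anchez and Szegedy. We also determine exactly which structure groups may be disconnected without losing the conclusion of the original theorem, and we construct a $3$-step nilspace on the circle which is not isomorphic to a nilmanifold.
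\end{abstract}

\tableofcontents

\section{Introduction}

Let us first fix what will be meant by a nilmanifold.

\begin{definition}
A {\bf filtration} of degree $k$ on a group $H$ is a chain $H=H_0=H_1\supseteq H_2\supseteq\dots\supseteq H_{k+1}=\{1\}$ with $[H_i,H_j]\subseteq H_{i+j}$. The cube group $C^n(H)\le H^{\{0,1\}^n}$ is generated by the maps $h^F$ equal to some $h\in H_i$ on a face $F$ of codimension $i$ and to $1$ elsewhere.

Let $L$ be a Lie group, possibly disconnected, filtered by closed subgroups, and let $\Lambda$ be a discrete subgroup such that each $\Lambda\cap L_i$ is co-compact in $L_i$. The space $L/\Lambda$, with the images of the groups $C^n(L)$ as its cubes, is called a {\bf nilmanifold}.
\end{definition}

Host and Kra \cite{HK} began the axiomatic study of such cubic structures, and Antol\'in Camarena and Szegedy \cite{ACS} developed it into the theory of nilspaces. A {\bf nilspace} is a non-empty set $N$ with sets of cubes $C^n(N)\subseteq N^{\{0,1\}^n}$ subject to three conditions. Cubes are preserved by composition with maps $\{0,1\}^m\to\{0,1\}^n$ that extend to affine maps $\Z^m\to\Z^n$. Every map $\{0,1\}\to N$ is a cube. Every corner, that is, every map $\{0,1\}^n\setminus\{1^n\}\to N$ whose restrictions to faces are cubes, can be completed to a cube. The nilspace is {\bf $k$-step} if the completion is unique for $n=k+1$. It is {\bf compact} if $N$ is a compact metrizable space and the sets $C^n(N)$ are closed. We write $\D_i(A)$ for the nilspace on an abelian group $A$ whose cubes are the polynomial maps $\{0,1\}^n\to A$ of degree at most $i$.

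A compact $k$-step nilspace is an iterated principal bundle with compact abelian {\bf structure groups} $A_1,\dots,A_k$. It is called {\bf finite dimensional}, {\bf profinite}, of {\bf finite rank} or {\bf toral} if all the $A_i$ are, respectively, finite dimensional, profinite, Lie groups, or finite dimensional tori. We call it {\bf split} if it is isomorphic to $\prod_i\D_i(A_i)$.

The main theorem of \cite{ACS} (Theorem 7 there) says that toral nilspaces are nilmanifolds. Here we drop all assumptions on the structure groups. Our results are the following.

\begin{enumerate}
\item Every compact $k$-step nilspace $N$ is a suspension $(G\times Y)/\Gamma$ of a profinite nilspace $Y$ over an inverse limit $G/\Gamma$ of toral nilmanifolds (Theorem \ref{resolution}). If $N$ is finite dimensional, then $G$ is a Lie group and $\Gamma$ is a lattice. If $N$ has finite rank, then $|Y|$ divides an explicit power of $\prod_i|A_i/A_i^0|$. For toral $N$ this makes $Y$ a point, which is the theorem of \cite{ACS}.
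\item The fiber $Y$ is the quotient of a split profinite nilspace by a free action of a profinite nilpotent group, compatibly with the action of $\Gamma$ (Theorem \ref{groups}). In particular every finite rank nilspace has the form
$$\Bigl(M\times\prod_{i=1}^k\D_i(B_i)\Bigr)\Big/H,$$
where $M$ is a toral nilmanifold, the $B_i$ are finite abelian groups, and $H$ is a finite nilpotent group acting freely and diagonally by translations (Corollary \ref{cover}).
\item A finite rank nilspace is a nilmanifold if $A_1,\dots,A_{k-2}$ and at least one of $A_{k-1},A_k$ are connected. No other pattern of connected structure groups suffices. For $k\ge3$, connectedness of the space itself does not suffice either (Theorem \ref{sharp}).
\end{enumerate}

Section 2 contains two algebraic lemmas. The second of them is the key to the paper: a suitable multiple of any cocycle is cohomologous to one that is invariant under a given finite abelian group of translations. Section 3 contains the theorems and their proofs.

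\subsection{Earlier structure theorems}

The results of \cite{ACS} are treated in detail by Candela \cite{Can1,Can2} and by Gutman, Manners and Varj\'u \cite{GMV1,GMV2,GMV3}. The latter authors show that a compact nilspace with connected cube sets is an inverse limit of nilmanifolds. Candela and Szegedy \cite{CS} show that a finite rank $k$-step nilspace is toral as soon as $C^k(N)$ is connected. Some assumption is needed for such conclusions, since there are $2$-step nilspaces which are not coset spaces \cite[Example 6]{HK}.

The strongest results without connectedness assumptions are due to Candela, Gonz\'alez-S\'anchez and Szegedy. They proved that compact nilspaces are double coset spaces \cite{CGS1}, and that finite rank nilspaces are factors of nilmanifolds \cite{CGS2}; the finite case of the latter goes back to \cite{Sz}. Most recently they proved that finite rank nilspaces embed into toral ones \cite{CGS3}, which settled the Jamneshan--Tao conjecture. These theorems do not separate the continuous part of a nilspace from its discrete part. In \cite[Section 3]{CGS2} it is left open whether every finite rank nilspace is a factor of the direct product of a toral nilspace and a finite one. Theorem \ref{resolution} shows that it is, and Corollary \ref{cover} makes the product a nilmanifold and the factor map a normal finite covering.

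Theorems \ref{toralfactor}, \ref{resolution} and \ref{sharp} rely only on the theory of \cite{ACS}. Theorem \ref{groups} and Corollary \ref{cover} also use \cite{CGS1} and the embedding theorem of \cite{CGS3}. For $k=1$, Theorem \ref{resolution} is a form of the resolution theorem for compact abelian groups \cite[Chapter 8]{HM}.

The abstract and Section 3.10 of \cite{ACS} announce that every \emph{connected} finite rank nilspace is a nilmanifold with cubes given by a filtration. Theorem \ref{sharp} shows that this holds exactly for $k\le2$. The theorem actually proved in \cite{ACS} assumes connected structure groups and is not affected.

\subsection{Suspensions as nilspaces}

A bijection $\alpha$ of a nilspace $N$ is a {\bf translation of height $i$} if, for every cube $c$ and face $F$ of codimension $i$, the map $\alpha^Fc$ obtained by applying $\alpha$ to the values on $F$ is a cube. These translations form a group $\aff_i(N)$, and we put $\aff(N)=\aff_1(N)$. An action of a filtered group $H$ on $N$ is {\bf filtered} if each $H_i$ acts by translations of height $i$. In that case $C^n(H)\,C^n(N)\subseteq C^n(N)$.

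A {\bf toral pair} $(G,\Gamma)$ consists of a connected, simply connected Lie group $G$ with a filtration of degree $k$ by closed connected subgroups, and a discrete subgroup $\Gamma$ such that each $\Gamma_i=\Gamma\cap G_i$ is co-compact in $G_i$. We then call $G/\Gamma$ a toral nilmanifold. A {\bf pro-toral pair} is the inverse limit of a sequence of toral pairs, along homomorphisms which map lattices into lattices and each term of the filtration onto the corresponding term.

\begin{definition}
Let $(G,\Gamma)$ be a pro-toral pair and let $Y$ be a compact $k$-step nilspace with a continuous filtered action of $\Gamma$. The {\bf suspension} $(G\times Y)/\Gamma$ is the orbit space of the action $\gamma(g,y)=(g\gamma^{-1},\gamma y)$. It has the quotient topology, and its cubes are the images of $C^n(G)\times C^n(Y)$.
\end{definition}

For example, take $G=\R$ with $G_2=0$, $\Gamma=\Z$ and $Y=\D_2(\Z/2)\times\D_3(\Z/2)$, and let $1\in\Gamma$ act by $(a,b)\mapsto(a+1,b+a)$. This map is a $4$-cycle, so the suspension is a circle. We will see that it is not isomorphic to any nilmanifold.

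\section{Abstract nilspaces}

\subsection{Factors and fibrations}

We recall standard facts from \cite[Section 2]{ACS}; see also \cite{Can1,GMV1}. We write $x\sim_iy$ if two $(i+1)$-cubes agree except at one vertex, where their values are $x$ and $y$. Equivalently, the map on $\{0,1\}^{i+1}$ equal to $y$ at one vertex and to $x$ elsewhere is a cube. The factor $\F_i(N)=N/{\sim_i}$, with projection $\pi_i$, is a {\bf degree $i$ extension} of $\F_{i-1}(N)$ by $A_i=A_i(N)$. This means that $A_i$ acts freely with quotient $\F_{i-1}(N)$, and that the cubes lying over a given cube form one orbit of $C^n(\D_i(A_i))$.

A translation of height $i$ preserves each $\sim_{i-1}$ class and acts on $\F_i(N)$ as an element of $A_i$. For a $k$-step nilspace the groups $\aff_i(N)$ form a filtration of degree $k$, and $\aff_k(N)=A_k$.

A morphism is a cube preserving map. It induces homomorphisms of the structure groups. It is a {\bf fibration} if every lift of a corner of a cube extends to a lift of the cube, or equivalently if it maps $\sim_i$ classes onto $\sim_i$ classes for all $i$. Fibrations are surjective on cubes and on structure groups. The pullback of a fibration along a morphism is a fibration between nilspaces. In particular each fiber, with the cubes that it contains, is a nilspace. By the second description of $\sim_i$, the structure groups of a fiber embed into those of the total space.

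\subsection{Principal actions}

\begin{definition}
A filtered action of $H$ on a $k$-step nilspace $P$ is {\bf principal} if $hx\sim_{i-1}x$ implies $h\in H_i$, for all $x\in P$ and $i\ge1$. An abelian group $B$ acts {\bf principally in degree $j$} if the action is principal for the filtration $B=B_1=\dots=B_j$, $B_{j+1}=0$.
\end{definition}

Principal actions are free, and subgroups of $A_k$ act principally in degree $k$. The next lemma belongs to the theory of fiber-transitive and pure groups of translations in \cite[Section 5]{CGS1}. We prove it in the form that we need. A map on a downward closed set $S\subseteq\{0,1\}^n$ is called a morphism if it is a cube on the face $\{w:w\le v\}$ for each $v\in S$.

\begin{lemma}\label{principal}
Consider a filtered action of $H$ on a $k$-step nilspace $P$ such that $y\in Hx$ and $y\sim_{i-1}x$ imply $y\in H_ix$.
\begin{enumerate}
\item If $S$ is downward closed and $c,c':S\to P$ are morphisms with $c'(v)\in Hc(v)$ for all $v$, then $c'=qc$ on $S$ for some $q\in C^n(H)$.
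\item The set $P/H$, with the images of the cubes of $P$, is a $k$-step nilspace. The map $P\to P/H$ is a fibration, and $\F_i(P/H)=\F_i(P)/H$.
\item If the action is principal, then there are exact sequences
$$0\to H_i/H_{i+1}\to A_i(P)\to A_i(P/H)\to0.$$
Moreover, if $L$ is normal in $H$, then $L$ acts principally on $P$ and $H/L$ acts principally on $P/L$, for the induced filtrations.
\end{enumerate}
\end{lemma}

\begin{proof}
List the vertices of $S$ by increasing weight $|v|$, and let $v$ be the first at which $c$ and $c'$ differ. Put $i=|v|$. Comparing them on the face $\{w\le v\}$ gives $c(v)\sim_{i-1}c'(v)$ if $i\ge1$. So in all cases $c'(v)=hc(v)$ with $h\in H_i$. Apply $h$ to $c$ on the face $\{w\ge v\}$, which has codimension $i$. This corrects the value at $v$ and changes no earlier value. Iterating proves the first statement.

Next let $\bar c$ be a morphism from a downward closed set to $P/H$, and suppose it has been lifted to a morphism on a smaller downward closed set. Take a minimal vertex $v$ where the lift is undefined, and lift $\bar c$ on $\{w\le v\}$ to a cube. By the first statement, this cube can be modified to agree with the given lift on $\{w<v\}$. Thus partial lifts always extend. It follows that corners in $P/H$ lift and can be completed, and that $P\to P/H$ is a fibration. Two completions of a $(k+1)$-corner lift to completions of one corner in $P$, so they are equal. Since fibrations map classes onto classes, $\F_i(P/H)=\F_i(P)/H$.

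Assume that the action is principal. If $a\in A_i(P)$ maps to zero, then $\pi_i(x)+a=\pi_i(hx)$ for some $h\in H$. Then $hx\sim_{i-1}x$, so $h\in H_i$ and $h$ induces $a$. An element of $H_i$ induces $0$ exactly when it lies in $H_{i+1}$. This gives the exact sequence. The claim about $L$ is immediate. Finally, if $hx$ and $x$ are $\sim_{i-1}$ equivalent in $P/L$, then $hx\sim_{i-1}lx$ for some $l\in L$, so $h\in LH_i$.
\end{proof}

\subsection{Invariant cocycles}

Write $[c_0,c_1]$ for the map on $\{0,1\}^n$ whose restrictions to $v_n=0$ and $v_n=1$ are $c_0$ and $c_1$. Let $X$ be a nilspace and $A$ an abelian group. A function $\rho:C^n(X)\to A$ is a {\bf cocycle} if it is invariant under permutations of the coordinates, changes sign under the reflection of a coordinate, and satisfies
$$\rho([c_0,c_2])=\rho([c_0,c_1])+\rho([c_1,c_2])$$
whenever $[c_0,c_1]$ and $[c_1,c_2]$ are cubes. For $n=0$ every function is a cocycle. Put $\partial\tau([c_0,c_1])=\tau(c_0)-\tau(c_1)$. For $g:X\to A$ this gives $\partial^ng(c)=\sum_v(-1)^{|v|}g(c(v))$.

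Let an abelian group $B$ act on $X$ by translations of height $j$, where $1\le j\le n$. We call $\rho$ {\bf $B$-invariant} if $\rho(b^Fc)=\rho(c)$ for all $b\in B$, all $c\in C^n(X)$ and all faces $F$ of codimension $j$. The same then holds for faces of smaller codimension, as these are disjoint unions of faces of codimension $j$.

The proof of the next lemma combines the transfer argument of group cohomology with the familiar device of differentiating a cocycle along a translation.

\begin{lemma}\label{transfer}
Let $n\ge2$ and let $B'\le B$ have finite index $r$. If $\rho$ is a $B'$-invariant cocycle on $C^n(X)$, then there is $g:X\to A$ such that $r^n\rho-\partial^ng$ is $B$-invariant. If $X$ is compact, $B$ acts by homeomorphisms and $\rho$ is Borel, then $g$ is Borel.
\end{lemma}

\begin{proof}
Let $V^l$ be the group of cocycles $\tau$ on $C^l(X)$ with $\tau(b'c)=\tau(c)$ for all $b'\in B'$, where $b'$ is applied at every vertex. Then $\rho\in V^n$. The group $B/B'$ acts on $V^l$ by $(b\tau)(c)=\tau(bc)$. Let $\Sigma$ be the sum of its $r$ elements, viewed as an operator on $V^l$.

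For $\tau\in V^l$, $l\ge1$ and $b\in B$, define $D_b\tau(c)=\tau([c,bc])$ on $C^{l-1}(X)$. The cocycle axioms for $\tau$ in the first $l-1$ coordinates and the commutativity of $B$ show that $D_b\tau\in V^{l-1}$. Expanding $\tau([c_0,bc_1])$ in two ways gives
$$\tau([c_0,c_1])+\tau([c_1,bc_1])=\tau([c_0,bc_0])+\tau([bc_0,bc_1]).$$
In other words $\tau-b\tau=\partial D_b\tau$. Summing over coset representatives, we get $(r-\Sigma)V^l\subseteq\partial V^{l-1}$. The action of $B$ commutes with $\partial$, so by induction $(r-\Sigma)^nV^n\subseteq\partial^nV^0$. Since $\Sigma^2=r\Sigma$, we have $(r-\Sigma)^n=r^{n-1}(r-\Sigma)$. Hence there is $g$ with
$$r^n\rho-\partial^ng=r^{n-1}\sigma,\qquad\text{where }\sigma=\Sigma\rho.$$
All the operations used to produce $g$ preserve Borel measurability.

The cocycle $\sigma$ is $B'$-invariant and satisfies $\sigma(bc)=\sigma(c)$ for all $b\in B$. Fix a face $F$ of codimension $j$ and put $\delta_b(c)=\sigma(b^Fc)-\sigma(c)$. We claim that $\delta_b(c)$ depends only on $c|_F$. Suppose first that $F\subseteq\{v_n=1\}$. If $c=[c_0,c_1]$, then $b^Fc=[c_0,c_1']$ and $\delta_b(c)=\sigma([c_1,c_1'])$. So $\delta_b(c)$ is unchanged when $c$ is replaced by $[c_1,c_1]$. By symmetry the same applies to each of the $j$ coordinates fixed on $F$, and the claim follows.

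For $a\in B$ the cubes $a^Fc$ and $ac$ agree on $F$, so $\delta_b(a^Fc)=\delta_b(ac)=\delta_b(c)$. Therefore $\delta_{a+b}=\delta_a+\delta_b$. This homomorphism vanishes on $B'$, so $r\delta_b=\delta_{rb}=0$. As $n\ge2$, the cocycle $r^{n-1}\sigma$ is $B$-invariant.
\end{proof}

\section{Compact nilspaces}

From now on all spaces are second countable, and filtrations consist of closed subgroups. Morphisms, translations and actions are continuous unless they are called Borel. If a compact group acts principally on a compact nilspace, then the quotient is a compact nilspace, and the maps in Lemma \ref{principal} are continuous. We write $\T=\R/\Z$, and $\T^\infty$ for its countable power.

\subsection{Results used from the literature}

\begin{enumerate}
\item[(A)] Borel morphisms between compact nilspaces of finite step are continuous. For a compact $k$-step nilspace $N$, the map $N\to\F_{k-1}(N)$ has a Borel cross section \cite[Theorem 2 and Section 3.5]{ACS}.
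\item[(B)] A compact $k$-step nilspace $N$ is an inverse limit of finite rank nilspaces $N_n$ along fibrations \cite[Theorem 4]{ACS}. Then $A_i(N)=\varprojlim A_i(N_n)$.
\item[(C)] For a finite rank nilspace $X$ with a compatible metric there is $\epsilon>0$ such that every morphism from a compact nilspace of finite step to $X$, with image of diameter less than $\epsilon$, is constant. For $X=\D_i(A)$ this is in \cite[Section 3.10]{ACS}. The general case follows by applying it successively in $\F_1(X),\F_2(X),\dots$.
\item[(D)] If $N$ is $k$-step of finite rank, then each $\aff_i(N)$ is a Lie group, and $\aff_i(N)^0$ maps onto $\aff_i(\F_{k-1}(N))^0$ \cite[Theorem 6]{ACS}. Hence each element of $A_i^0$ is induced by an element of $\aff_i(N)^0$.
\item[(E)] Let $N$ be $k$-step of finite rank, let $i<k$ and let $\alpha\in\aff_i(\F_{k-1}(N))$. There is a compact degree $k-i$ extension of $\F_{k-1}(N)$ by $A_k$ such that $\alpha$ lifts to $\aff_i(N)$ whenever this extension splits, that is, has a cross section which is a morphism \cite[Sections 2.12 and 3.10]{ACS}.
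\item[(F)] Every extension, of any degree, of a finite product of nilspaces $\D_i(\Z)$ by a finite abelian group splits. This is a special case of \cite[Theorem 4.1]{CGS1}.
\item[(G)] Every finite rank $k$-step nilspace has an injective morphism into a toral $k$-step nilspace \cite[Theorem 1.1]{CGS3}.
\end{enumerate}

Point stabilizers in $\aff(N)$ are discrete when $N$ has finite rank. Indeed, suppose that $\alpha$ fixes a point and is close to the identity. By induction it is trivial on $\F_{k-1}(N)$. Then $x\mapsto\alpha(x)-x$ is a morphism to $\D_k(A_k)$ with small image, and it vanishes by (C).

\begin{lemma}\label{pullback}
Let $E$ be a compact $k$-step nilspace such that $A_k(E)$ is a Lie group. There is a fibration $E\to E'$ onto a finite rank nilspace which induces an isomorphism on $A_k$. Thus $E$ is the pullback of $E'\to\F_{k-1}(E')$ along the induced map $\F_{k-1}(E)\to\F_{k-1}(E')$.
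\end{lemma}

\begin{proof}
In (B), the kernels of the maps $A_k(E)\to A_k(E_n)$ decrease to $0$. A decreasing sequence of closed subgroups of a compact Lie group stabilizes, so one of the kernels is $0$. The resulting map from $E$ to the pullback is an equivariant morphism of degree $k$ extensions over the identity, hence an isomorphism.
\end{proof}

\subsection{Descent of extensions}

Let $E$ be a compact $k$-step nilspace. Put $X=\F_{k-1}(E)$, $\pi=\pi_{k-1}$ and $A=A_k(E)$. A {\bf coordinate} on $E$ is a Borel map $f:E\to A$ with $f(x+a)=f(x)+a$. Coordinates exist by (A), and $(\pi,f):E\to X\times A$ is a Borel isomorphism. The formula $\rho(\pi\circ c)=\partial^{k+1}f(c)$, for $c\in C^{k+1}(E)$, defines a Borel cocycle $\rho$ on $C^{k+1}(X)$. A map $c:\{0,1\}^n\to E$ is a cube if and only if $\pi\circ c$ is a cube and, on each $(k+1)$-dimensional face, the alternating sum of $f\circ c$ equals the value of $\rho$ on that face of $\pi\circ c$. Replacing $f$ by $f-g\circ\pi$ replaces $\rho$ by $\rho-\partial^{k+1}g$.

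\begin{lemma}\label{descent}
Assume that $A=\T^d$ with $0\le d\le\infty$, and that a profinite abelian group $B$ acts principally on $X$ in degree $j<k$. There are positive integers $m_s$, one for each circle factor of $A$, with the following property. If $C=\prod_s\{z\in\T:m_sz=0\}$, then the action of $B$ lifts to a principal action in degree $j$ on $E/C$. If $B$ is finite, we can take every $m_s$ to be $|B|^{k+1}$.
\end{lemma}

\begin{proof}
Let $E_s$ be the quotient of $E$ by the kernel of the $s$-th projection $A\to\T$. We first find a coordinate $f_s$ on $E_s$ whose cocycle $\rho_s$ is invariant under an open subgroup $B^{(s)}$ of $B$. If $B$ is finite, take any coordinate and $B^{(s)}=0$. In general, pull back a coordinate from the finite rank factor given by Lemma \ref{pullback}. Then $\rho_s(c)$ depends only on $\phi\circ c$, where $\phi$ is a morphism from $X$ to a finite rank nilspace. If $B^{(s)}$ is a small enough open subgroup, then the morphisms $b\mapsto\phi(bx)$ on $\D_j(B^{(s)})$ have uniformly small images. They are constant by (C), so $\rho_s$ is $B^{(s)}$-invariant.

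Put $m_s=[B:B^{(s)}]^{k+1}$. By Lemma \ref{transfer} there are Borel functions $g_s$ on $X$ such that $m_s\rho_s-\partial^{k+1}g_s$ is $B$-invariant. Identify $A/C$ with $\T^d$ by means of the map $(z_s)\mapsto(m_sz_s)$. Then $f=(m_sf_s-g_s\circ\pi)_s$ is a coordinate on $E/C$ whose cocycle is $B$-invariant.

Use $(\pi,f)$ to identify $E/C$ with $X\times\T^d$, and let $b(x,z)=(bx,z)$. A face of codimension $j$ meets a $(k+1)$-dimensional face either in the empty set or in a face of the latter of codimension at most $j$. So the description of cubes above shows that $b$ acts as a translation of height $j$. The action map $\D_j(B)\times E/C\to E/C$ is therefore a Borel morphism, and it is continuous by (A). The action is principal because it is principal on $X$.
\end{proof}

\subsection{The toral factor}

The dimension of a compact abelian group is the maximal number of $\Z$-independent characters.

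\begin{theorem}\label{toralfactor}
Let $N$ be a compact $k$-step nilspace and let $d_i=\dim A_i\le\infty$. There is a finite chain
$$N=N^0\to N^1\to\dots\to N^r=T,\qquad N^{l+1}=N^l/B^l,$$
such that $A_i(T)\cong\T^{d_i}$ for all $i$, and each $B^l$ is a profinite abelian group acting principally in some degree at most $k$. If $N$ has finite rank, the groups $B^l$ can be chosen finite, with $\prod_l|B^l|$ dividing $t^e$, where
$$t=\prod_{i=1}^k|A_i/A_i^0|,\qquad e=\prod_{i=2}^k\bigl(1+(i+1)d_i\bigr).$$
\end{theorem}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being empty. The common kernel of a maximal independent family of characters of $A_k$ is a profinite subgroup with quotient $\T^{d_k}$. We first divide $N$ by this subgroup. In finite rank we use a finite complement of $A_k^0$ instead. The result is a nilspace $E^0$ with $A_k(E^0)=\T^{d_k}$ and $\F_{k-1}(E^0)=\F_{k-1}(N)$.

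Let $X^0\to\dots\to X^p$ be the chain for $X^0=\F_{k-1}(N)$ given by the induction hypothesis. Suppose that we have reached a nilspace $E^l$ with $\F_{k-1}(E^l)=X^l$ and $A_k(E^l)\cong\T^{d_k}$, and that $X^{l+1}=X^l/B$. Take $C$ from Lemma \ref{descent} and continue the chain by
$$E^l\to E^l/C\to(E^l/C)/B=E^{l+1}.$$
By Lemma \ref{principal}, $\F_{k-1}(E^{l+1})=X^{l+1}$ and $A_k(E^{l+1})=\T^{d_k}/C\cong\T^{d_k}$. So we can take $T=E^p$.

In finite rank $|C|=|B|^{(k+1)d_k}$. Hence, if $y$ is the product of the orders in the chain for $X^0$, the product for $N$ is $|A_k/A_k^0|\,y^{1+(k+1)d_k}$. The bound follows by induction.
\end{proof}

\subsection{Nilspaces with toral structure groups}

In finite rank the next proposition is \cite[Theorem 7]{ACS}. The passage to the limit uses the descent of connected translation groups along fibrations, which is also used in \cite{GMV3}.

\begin{proposition}\label{protoral}
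Let $T$ be a compact $k$-step nilspace with structure groups $\T^{d_i}$, $0\le d_i\le\infty$, and let $t_0\in T$. There are a pro-toral pair $(G,\Gamma)$ and a filtered action of $G$ on $T$ such that $\Gamma$ is the stabilizer of $t_0$, the orbit map $G\to T$ is open, and $C^n(T)=C^n(G)t_0$ for all $n$. If all $d_i$ are finite, then $(G,\Gamma)$ is a toral pair and $\dim G_i=d_i+\dots+d_k$.
\end{proposition}

\begin{proof}
For the claims about cubes and openness it suffices to make every map $G_i\to A_i(T)$ surjective. Indeed, $G_i$ is then transitive on each $\sim_{i-1}$ class, so Lemma \ref{principal} describes the cubes. The orbit map is open by the theorem of Effros \cite{Eff} on transitive actions of Polish groups.

Suppose that the $d_i$ are finite. Let $G$ be the universal cover of $\aff(T)^0$, and let $G_i$ be the connected subgroup covering $\aff_i(T)^0$. The maps $G_i\to A_i(T)$ are onto by (D). Since stabilizers are discrete and the classes are compact, $(G,\Gamma)$ is a toral pair with the stated dimensions. In particular $G_i/G_{i+1}$ is the universal cover of $A_i(T)$.

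In general write $T=\varprojlim T_n$ by (B). Each $T_n$ is toral and gives a pair $(G^{(n)},\Gamma^{(n)})$, based at the image of $t_0$. Let $\psi:T_{n+1}\to T_n$ be the bonding map. If $g\in G^{(n+1)}$ is close to $1$, then $\psi\circ g$ has small image on every fiber of $\psi$, so it is constant there by (C). Such elements generate $G^{(n+1)}$, which therefore acts on $T_n$. This action is filtered because cubes lift along $\psi$. We obtain a homomorphism $G^{(n+1)}\to\aff(T_n)^0$, and it lifts to a homomorphism $G^{(n+1)}\to G^{(n)}$ respecting filtrations and lattices. On the $i$-th successive quotients it covers the surjection $A_i(T_{n+1})\to A_i(T_n)$. By downward induction it maps $G_i^{(n+1)}$ onto $G_i^{(n)}$.

Let $(G,\Gamma)$ be the inverse limit. Any $a\in A_i(T)=\T^{d_i}$ is the value at time $1$ of a one-parameter subgroup. The projections of this subgroup to the tori $A_i(T_n)$ lift uniquely, and so compatibly, to the groups $G_i^{(n)}/G_{i+1}^{(n)}$. Thus $a$ comes from an element of $\varprojlim G_i^{(n)}/G_{i+1}^{(n)}$. That element lifts to $G_i$, because the bonding maps are surjective on the groups $G_{i+1}^{(n)}$.
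\end{proof}

In a pro-toral pair the exponential maps define powers $g^u$, $u\in\R$, which are continuous in $(g,u)$. They show that every $G_i$ is connected.

\begin{lemma}\label{lift}
Let a profinite filtered group $K$ act principally on a compact $k$-step nilspace $X$, and let $(G,\Gamma)$ be a pro-toral pair. Every filtered action of $G$ on $X/K$ lifts to a filtered action on $X$ which commutes with $K$.
\end{lemma}

\begin{proof}
The projection $p:X\to X/K$ is the inverse limit of the finite coverings $X/K'\to X/K$, where $K'$ is open and normal in $K$. Hence homotopies lift uniquely along $p$. Lift the homotopy $(g,x,u)\mapsto g^up(x)$, $0\le u\le1$, starting from $(g,x)\mapsto x$, and let $gx$ be the value at $u=1$. This is continuous in $(g,x)$, and $1x=x$.

Two continuous lifts of a map from a connected space differ by a continuous map to $K$. So they coincide if they agree at one point. Applying this on $G\times G$ and on $G$ gives $g(hx)=(gh)x$ and $g(\kappa x)=\kappa(gx)$ for $\kappa\in K$.

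Let $W$ be the compact set of maps $\{0,1\}^n\to X$ lying over cubes of $X/K$. Each $w\in W$ equals $qc$ with $q\in K^{\{0,1\}^n}$ and $c\in C^n(X)$. By Lemma \ref{principal} and freeness, $C^n(K)$ is the set of those $q$ that take a given cube to a cube. Thus $C^n(K)$ is closed, the coset $qC^n(K)$ depends only on $w$, and it is trivial exactly when $w$ is a cube. The resulting map from $W$ to the totally disconnected space $K^{\{0,1\}^n}/C^n(K)$ has compact graph, so it is continuous. If $c$ is a cube and $F$ has codimension $i$, then $\{g^Fc:g\in G_i\}$ is a connected subset of $W$ containing $c$. It therefore consists of cubes.
\end{proof}

\subsection{The resolution theorem}

\begin{theorem}[Resolution theorem]\label{resolution}
Every compact $k$-step nilspace $N$ is isomorphic, as a compact nilspace, to a suspension $(G\times Y)/\Gamma$, where $(G,\Gamma)$ is a pro-toral pair and $Y$ is a profinite $k$-step nilspace. If $N$ is finite dimensional, then $(G,\Gamma)$ can be taken to be a toral pair. If $N$ has finite rank, then in addition $Y$ can be taken finite, with $|Y|$ dividing the number $t^e$ of Theorem \ref{toralfactor}.
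\end{theorem}

\begin{proof}
Let $\pi:N\to T$ be the composite of the chain in Theorem \ref{toralfactor}. Take $(G,\Gamma)$ and $t_0$ as in Proposition \ref{protoral}. Applying Lemma \ref{lift} at each link, we lift the action of $G$ on $T$ to a filtered action on $N$.

Let $Y=\pi^{-1}(t_0)$. Its structure groups embed into the kernels of the maps $A_i(N)\to A_i(T)$, and these kernels are profinite by Lemma \ref{principal}. In finite rank $|Y|=\prod_l|B^l|$. The group $\Gamma$ preserves $Y$, and its action on $Y$ is filtered.

Consider the map $\mu:G\times Y\to N$, $\mu(g,y)=gy$. It is a morphism because the action of $G$ is filtered. If $c\in C^n(N)$, then $\pi\circ c=qt_0$ for some $q\in C^n(G)$. Then $q^{-1}c$ is a cube of $N$ with values in $Y$, and $c=\mu(q,q^{-1}c)$. So $\mu$ is surjective on cubes. If $gy=g'y'$, then $\gamma=g'^{-1}g$ lies in $\Gamma$ and $(g',y')=(g\gamma^{-1},\gamma y)$. So the fibers of $\mu$ are the orbits of $\Gamma$.

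Finally, $(g,y)\mapsto(gy,g)$ is a homeomorphism from $G\times Y$ onto the fiber product $N\times_TG$. It identifies $\mu$ with a pullback of the open map $G\to T$. Hence $\mu$ is open, and it induces the required isomorphism.
\end{proof}

In finite dimension the theorem has a converse.

\begin{proposition}\label{converse}
Let $(G,\Gamma)$ be a toral pair and $Y$ a compact $k$-step nilspace with a filtered action of $\Gamma$. Then $N=(G\times Y)/\Gamma$ is a compact $k$-step nilspace, and $A_i(N)$ is an extension of the torus $G_i/\Gamma_iG_{i+1}$ by $A_i(Y)$. Consequently the finite dimensional compact nilspaces are exactly the suspensions of profinite nilspaces over toral nilmanifolds, and the finite rank ones are exactly the suspensions of finite nilspaces over toral nilmanifolds.
\end{proposition}

\begin{proof}
The $\sim_{i-1}$ classes of the nilspace $G$ are the cosets of $G_i$, and right multiplication by an element of $G_i$ has height $i$. So $\Gamma$ acts principally on $G\times Y$. By Lemma \ref{principal}, $N$ is a $k$-step nilspace and $A_i(N)$ is the quotient of $(G_i/G_{i+1})\times A_i(Y)$ by $\Gamma_i/\Gamma_{i+1}$. The last group embeds in the first factor, which gives the extension. The action is proper, so $N$ is Hausdorff. Its cube sets are compact because $C^n(\Gamma)$ is co-compact in $C^n(G)$ \cite[Lemma E.10]{GT}.
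\end{proof}

\begin{remark}
In finite rank the filtered group $G$ is determined by $N$. Both $G_i$ and $\aff_i(N)$ act with discrete stabilizers on the $\sim_{i-1}$ classes, and these classes have the same dimension as $G_i$. So $G_i$ is the universal cover of $\aff_i(N)^0$. The lattice $\Gamma$ contains the stabilizer of any point of $Y$ with finite index, so it is determined up to commensurability and conjugation.
\end{remark}

\subsection{Profinite nilspaces as quotients of split ones}

We now describe the fiber $Y$ in terms of groups. This takes three lemmas.

\begin{lemma}\label{tfcover}
Every compact $k$-step nilspace $N$ is the quotient of a compact $k$-step nilspace $\widetilde N$ with torsion free structure groups by a principal action of a profinite filtered group $K$.
\end{lemma}

\begin{proof}
Write $N=\varprojlim N_n$ by (B). By (G), each $\F_i(N_n)$ has an injective morphism into a toral $i$-step nilspace. This morphism is injective on the top structure group $A_i(N_n)$. Taking the product over $i$ and $n$, we get a morphism $\phi$ from $N$ to a countable product $M$ of toral nilmanifolds which is injective on all structure groups.

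For one factor $L/\Lambda$ of $M$, form $\varprojlim L/\Lambda'$ over the normal subgroups $\Lambda'$ of finite index in $\Lambda$. The profinite completion $\widehat\Lambda$, filtered by the closures of the $\Lambda_i$, acts principally on this limit by right multiplication, with quotient $L/\Lambda$. Finitely generated nilpotent groups are residually finite. Applying this to $\Lambda/\Lambda_i^m\Lambda_{i+1}$ gives, for each $m$, a subgroup $\Lambda'$ with $\Lambda'\cap\Lambda_i\subseteq\Lambda_i^m\Lambda_{i+1}$. So each structure group of the limit has the form $\varprojlim_m\R^d/m\Z^d$, which is torsion free.

Let $\widetilde M$ be the product of these limits, $K$ the product of the groups $\widehat\Lambda$, and $\widetilde N$ the pullback of $\widetilde M\to M$ along $\phi$. Then $K$ acts principally on $\widetilde N$ with quotient $N$. Compare the exact sequences of Lemma \ref{principal} for $\widetilde N$ and $\widetilde M$. They have the same kernel, and $A_i(N)\to A_i(M)$ is injective. Hence $A_i(\widetilde N)$ embeds in $A_i(\widetilde M)$.
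\end{proof}

\begin{lemma}\label{tfsplit}
A profinite $k$-step nilspace $Q$ with torsion free structure groups $B_1,\dots,B_k$ is split.
\end{lemma}

\begin{proof}
By induction $P=\F_{k-1}(Q)$ is $\prod_{i<k}\D_i(B_i)$. We first show that every compact degree $k$ extension of $P$ by a finite group splits. By Lemma \ref{pullback} such an extension is pulled back, along a morphism $\phi:P\to X'$, from an extension $E'\to X'$ of finite nilspaces. We have to lift $\phi$ to $E'$.

The dual of $B_i$ is a countable divisible torsion group, so $B_i$ is a direct factor of $\widehat\Z^\infty$. After composing $\phi$ with a retraction, we may assume that $B_i=\widehat\Z^\infty$ for $i<k$. As $X'$ is finite, $\phi$ depends on finitely many coordinates. We may therefore assume that $P=\prod_{i<k}\D_i(\widehat\Z^a)$ with $a$ finite.

Let $D=\prod_{i<k}\D_i(\Z^a)$. By (F), $\phi|_D$ lifts to a morphism $u:D\to E'$. Affine cubes in the additive group of $D$ are cubes of $D$. By unique completion of $(k+1)$-corners, a morphism $D\to E'$ is thus determined by its values at the points with non-negative coordinates of sum at most $k$. So there are only finitely many such morphisms. The shifts of $u$ are among them, and hence $u$ is invariant under a subgroup of finite index. It follows that $u$ extends continuously to $P$. The extension is a morphism lifting $\phi$, since $C^n(D)$ is dense in $C^n(P)$.

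Now choose open subgroups $B_k=U_0\supseteq U_1\supseteq\dots$ with trivial intersection. Suppose that a morphism $s_n:P\to Q/U_n$ is a cross section. The pullback of $Q/U_{n+1}\to Q/U_n$ along $s_n$ splits, so $s_n$ lifts to a morphism $s_{n+1}$. The limit is a morphism $s:P\to Q$ which is a cross section, and $(x,b)\mapsto s(x)+b$ is an isomorphism $P\times\D_k(B_k)\to Q$.
\end{proof}

\begin{lemma}\label{finitesplit}
Let a profinite filtered group $K$ act principally on a split profinite nilspace $Q=\prod_{i\le k}\D_i(B_i)$, with $Q/K$ finite. Every open subgroup $U$ of $K$ contains an open normal subgroup $L$ of $K$ such that $Q/L$ is split.
\end{lemma}

\begin{proof}
We use induction on $k$, and we may assume that $U$ is normal. By Lemma \ref{principal}, $K_k$ acts as a closed subgroup of finite index in $B_k$. So $U_k=U\cap K_k$ is open in $B_k$. Let $f:Q\to B_k/U_k$ be the last coordinate modulo $U_k$. It is invariant under $U_k$ and, by uniform continuity, under an open normal subgroup $U'$ of $K$ contained in $U$. Replacing $U'$ by $U'U_k$, we may assume that $U'\cap K_k=U_k$.

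The group $K/K_k$ acts principally on $\F_{k-1}(Q)$. By induction the image of $U'$ contains an open normal subgroup $L'$ such that $\F_{k-1}(Q)/L'$ is split. Let $L$ be the preimage of $L'$ in $U'$. Then $Q/L$ is a degree $k$ extension of $\F_{k-1}(Q)/L'$ by $B_k/U_k$. The map $f$ descends to an equivariant morphism $Q/L\to\D_k(B_k/U_k)$. Therefore $Q/L\cong(\F_{k-1}(Q)/L')\times\D_k(B_k/U_k)$.
\end{proof}

\begin{theorem}\label{groups}
In Theorem \ref{resolution} there are a split profinite $k$-step nilspace $Q$ and a profinite filtered group $K$ of degree $k$ with the following properties. The group $K$ acts principally on $Q$ with quotient $Y$, and the action of $\Gamma$ on $Y$ lifts to a filtered action on $Q$ commuting with $K$. Thus
$$N\cong(G\times Q)/(\Gamma\times K).$$
If $N$ has finite rank, then $Q$ and $K$ can be taken finite.
\end{theorem}

\begin{proof}
Take $\widetilde N$ and $K$ from Lemma \ref{tfcover}, and lift the action of $G$ from $N$ to $\widetilde N$ by Lemma \ref{lift}. Let $Q$ be the preimage of $Y$, which is the fiber of $\widetilde N\to T$ over $t_0$. The groups $K$ and $\Gamma$ act on $Q$ as required. The structure groups of $Q$ embed into the kernels of $A_i(\widetilde N)\to A_i(T)$, so they are profinite and torsion free. By Lemma \ref{tfsplit}, $Q$ is split. If $Y$ is finite, take $L$ from Lemma \ref{finitesplit} and replace $Q$ and $K$ by $Q/L$ and $K/L$.
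\end{proof}

\begin{corollary}\label{cover}
Every finite rank $k$-step nilspace is isomorphic to $(M\times Q)/H$, where $M$ is a toral nilmanifold, $Q=\prod_{i=1}^k\D_i(B_i)$ with the $B_i$ finite, and $H$ is a finite filtered group of degree $k$. The group $H$ has filtered actions on $M$ and on $Q$, and its diagonal action on $M\times Q$ is principal, hence free.
\end{corollary}

\begin{proof}
Take finite $Q$ and $K$ in Theorem \ref{groups}. Let $\Gamma'$ be the kernel of the action of $\Gamma$ on $Q$. Put $M=G/\Gamma'$ and $H=(\Gamma/\Gamma')\times K$. The group $\Gamma\times K$ acts principally on $G\times Q$. Indeed, if $(g\gamma^{-1},\gamma\kappa q)\sim_{i-1}(g,q)$, then $\gamma\in\Gamma_i$, so $\kappa q\sim_{i-1}q$ and $\kappa\in K_i$. Now apply the last part of Lemma \ref{principal} to $\Gamma'$, noting that $(G\times Q)/\Gamma'=M\times Q$.
\end{proof}

The same argument applied directly to Theorem \ref{resolution} gives a normal covering $M\times Y\to N$ of degree at most $|Y|!$. This already settles the problem from \cite{CGS2}, and it does not use (F) or (G).

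\subsection{When a nilspace is a nilmanifold}

It remains to ask whether the fiber $Y$ can always be absorbed into a disconnected Lie group. The last theorem gives the exact range in which connectedness of structure groups guarantees this. Its case $k=2$ goes back in essence to \cite{HK}, and the sufficiency of $S=\{k\}$ is implicit in \cite{ACS}.

\begin{theorem}\label{sharp}
For $k\ge1$ and $S\subseteq\{1,\dots,k\}$ the following are equivalent.
\begin{enumerate}
\item Every finite rank $k$-step nilspace whose structure groups $A_i$, $i\notin S$, are connected is isomorphic to a nilmanifold.
\item $S\subseteq\{k-1\}$ or $S\subseteq\{k\}$.
\end{enumerate}
In particular, connected finite rank $2$-step nilspaces are nilmanifolds. For every $k\ge3$ there is a $k$-step nilspace homeomorphic to the circle which is not isomorphic to a nilmanifold.
\end{theorem}

\begin{proof}
A finite rank nilspace $N$ is isomorphic to a nilmanifold if and only if $\aff_i(N)$ is transitive on each $\sim_{i-1}$ class, for every $i$. The condition is necessary because the $\sim_{i-1}$ classes of $L/\Lambda$ are the orbits of $L_i$. For sufficiency take $L=\aff(N)$ and let $\Lambda$ be a point stabilizer. Then $L$ is a Lie group, $\Lambda$ is discrete, each $L_i/(\Lambda\cap L_i)$ is a compact class, and Lemma \ref{principal} identifies the cubes.

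\medskip

\noindent{\bf The positive cases.} It suffices to show that every element of $A_i$ is induced by $\aff_i(N)$. This is clear for $i=k$, and it follows from (D) when $A_i$ is connected. The remaining case is $i=k-1$ with $A_k$ a torus. By (E) it is enough to split an arbitrary compact degree $1$ extension $E$ of $\F_{k-1}(N)$ by a torus $A$. The group $A$ acts principally in degree $1$, so it embeds in $A_1(E)$. Being a torus, it is a direct factor of $A_1(E)$. Composing $E\to\F_1(E)\cong\D_1(A_1(E))$ with a projection onto $A$ gives an equivariant morphism $u:E\to\D_1(A)$. The morphism $x\mapsto x-u(x)$ is constant on the orbits of $A$, and it defines the required cross section.

\medskip

\noindent{\bf The case $S=\{k-1,k\}$, $k\ge2$.} Let $Y=\D_{k-1}(\Z/2)\times\D_k(\Z/2)$. For $\varepsilon\in\{0,1\}$ put $\tau_\varepsilon(a,b)=(a+\varepsilon,b+a)$. This is a translation of height $1$, because multiplying a polynomial of degree at most $k-1$ by the indicator of a face of codimension $1$ gives a polynomial of degree at most $k$. Let $N_\varepsilon=(\R\times Y)/\Z$ be the suspension in which $\R$ has the filtration of degree $1$ and $1\in\Z$ acts by $\tau_\varepsilon$. By Proposition \ref{converse}, only $A_{k-1}$ and $A_k$ can be disconnected, and $A_k=\Z/2$. We regard $Y$ as the fiber over $0\in\R/\Z$. The cubes of $N_\varepsilon$ with values in $Y$ are the cubes of $Y$.

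Suppose that $N_\varepsilon$ is a nilmanifold. The points $x=(0,0)$ and $y=(1,0)$ of $Y$ are $\sim_{k-2}$ equivalent, so $\alpha x=y$ for some $\alpha\in\aff_{k-1}(N_\varepsilon)$. The group $\R$ acts on $N_\varepsilon$ by translations. The commutators $[u,\alpha]$, $u\in\R$, lie in the central subgroup $\aff_k(N_\varepsilon)=\Z/2$. So they define a homomorphism $\R\to\Z/2$, which must be trivial. Thus $\alpha$ commutes with $\R$.

For $\varepsilon=0$ the stabilizers of $x$ and $y$ in $\R$ are $\Z$ and $2\Z$, which is a contradiction.

Now let $\varepsilon=1$ and $k\ge3$. The map $\tau_1$ is a $4$-cycle, so $\R$ is transitive and $N_1$ is the circle $\R/4\Z$. Since $y=\tau_1x$, the map $\alpha$ coincides with the action of $1\in\R$, and it restricts to $\tau_1$ on $Y$. As $k-1\ge2$, it follows that $\tau_1$ has height $2$. Apply it to the $(k+1)$-cube $v\mapsto(v_1\cdots v_{k-1},0)$ on the face $v_k=v_{k+1}=1$. The second coordinate becomes $v_1\cdots v_{k+1}$, which is not a cube of $\D_k(\Z/2)$. This contradiction proves the last statement of the theorem.

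\medskip

\noindent{\bf The case where $S$ contains some $i\le k-2$.} Let $G=\R^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+2xy')$$
and the lower central filtration, and let $\Gamma=\Z^3$. The map $\chi(x,y,z)=z\bmod2$ is a homomorphism on $\Gamma$. Let $\Gamma$ act on $W=\D_i(\Z/2)\times\D_k(\T)$ by
$$\gamma(a,w)=(a,\,w+a\chi(\gamma)/2).$$
These maps have height $k-i\ge2$, so the action is filtered. By Proposition \ref{converse}, $N=(G\times W)/\Gamma$ has finite rank, and only $A_i$ can be disconnected.

The space $N$ has two components, indexed by $a\in\{0,1\}$. Each has universal cover $G\times\R$, and their fundamental groups are
$$\Delta_a=\{(\gamma,r)\in\Gamma\times\R:\ r-a\chi(\gamma)/2\in\Z\}.$$
In both groups the commutator subgroup is generated by $((0,0,2),0)$. Hence $((0,0,1),0)$ has order $2$ in the abelianization of $\Delta_0$. On the other hand, suppose that a non-zero power of $((x,y,z),r)\in\Delta_1$ lies in the commutator subgroup. Then $x=y=r=0$, so $z$ is even and the element itself lies in the commutator subgroup. Thus the abelianization of $\Delta_1$ is torsion free, and the two components are not homeomorphic. The components of a nilmanifold are permuted transitively by homeomorphisms, so $N$ is not even homeomorphic to a nilmanifold.
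\end{proof}

\end{document}
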